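# A short proof of the Klee–Novik connectivity theorem for banner spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klee and Novik proved that the $(d-m)$-skeleton of an $m$-banner homology $(d-1)$-sphere stays Cohen–Macaulay of the same dimension when fewer than $2m$ vertices are deleted. We give a short proof that uses no induction and does not assume the flag case. It shows more: one may delete any set of vertices that does not contain $m$ pairwise disjoint non-edges.

## 1. The theorem

Complexes are finite and simplicial. Homology is reduced, with coefficients in a fixed field $\mathbf k$. In particular, $\tilde H_{-1}(\{\emptyset\})=\mathbf k$. For a set $W$, the complex $K[W]$ consists of the faces of $K$ contained in $W$, and $K-W$ consists of the faces disjoint from $W$. A *non-edge* is a pair of distinct non-adjacent vertices.

We use the definitions of [KN]. An $n$-dimensional complex $K$ is

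- *Cohen–Macaulay* (CM) if $\tilde H_r(\operatorname{lk}_K F)=0$ for every face $F$, including $\emptyset$, and every $r<n-|F|$;
- a *homology sphere* if, in addition, $\tilde H_{n-|F|}(\operatorname{lk}_K F)\cong\mathbf k$ for every face $F$;
- *$q$-CM* if $K-W$ is CM of dimension $n$ whenever $|W|<q$.

It is immediate that links in a homology sphere are homology spheres.

A complex is *$i$-banner* if $A\cup\{v\}$ is a face whenever $A$ is a face with $|A|\ge i$ and $v\notin A$ is adjacent to every vertex of $A$. In the language of [KN], every critical clique of size at least $i+1$ is a face. The $1$-banner complexes are the flag complexes.

**Theorem 1** (Klee–Novik [KN, Theorem 5.1]). *Let $\Delta$ be an $i$-banner homology sphere of dimension $d-1$, where $1\le i\le d$. Then $\operatorname{Skel}_{d-i-j}(\Delta)$ is $2(i+j)$-CM for all $0\le j\le d-i$.*

We prove the following stronger statement.

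**Theorem 2.** *Let $\Delta$ be an $m$-banner homology sphere of dimension $d-1$, where $1\le m\le d$. Let $W$ be a set of vertices that does not contain $m$ pairwise disjoint non-edges of $\Delta$. Then $\operatorname{Skel}_{d-m}(\Delta)-W$ is CM of dimension $d-m$.*

Theorem 1 follows on putting $m=i+j$. Indeed, an $i$-banner complex is $m$-banner by definition, and a set of fewer than $2m$ vertices cannot contain $m$ disjoint pairs. Theorem 2 also allows larger sets $W$, such as a facet together with any $m-1$ further vertices.

### Previous work

Athanasiadis [A] proved that the graph of a flag $(d-1)$-pseudomanifold is $(2d-2)$-connected. Björner and Vorwerk [BV] introduced banner complexes and obtained the same bound for banner normal pseudomanifolds. Goff, Klee and Novik [GKN] treated all skeleta of flag homology spheres.

Adiprasito, Goodarzi and Varbaro [AGV] later unified the results on graphs. They combined a duality inequality with an inductive lower bound on the size of an induced subcomplex that carries homology. Their argument concerns only the $1$-skeleton.

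The only earlier proof of the full Theorem 1 that I know is the one in [KN]. It is an induction on $d$ that treats dimension, links and global homology as three separate claims. It uses:

- the flag theorem of [GKN];
- a lemma on how the banner index changes in links;
- a second induction, showing that banner homology manifolds have at least $2d$ vertices;
- a third induction, on $|W|$, with a Mayer–Vietoris sequence, when $W$ is not a clique;
- Alexander duality, when $W$ is a clique.

### What is new

Of these ingredients, the proof below keeps only Alexander duality. The others are replaced by one observation: homology in degree $s-1$ forces a chain of $s$ nonempty intersections of facets, and the banner condition turns each step of that chain into a non-edge. A single application settles dimension, links and global homology together. The weaker hypothesis on $W$ in Theorem 2 and the description of the extremal case in Corollary 3 also appear to be new.

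Passing to the deleted set by duality follows [KN] and [AGV]. For flag complexes, the fact that homology in degree $s-1$ needs $2s$ vertices is well known [TH, Lemma 2.1]. Our selection of non-edges is the one Lew [L, Section 3] uses to bound the collapsibility of flag complexes, building on work of Matoušek and Tancer. No result of these papers is assumed.

## 2. Two classical facts

**(A) Alexander duality.** *If $L$ is a homology sphere of dimension $n$ and $W$ is any set, then for all $r$,*
$$\tilde H_r(L-W)\cong \tilde H_{n-r-1}(L[W]).$$

This is the form of duality also used in [KN]. See [M, §§70–71] for the topological theory. In algebraic terms, it is the symmetry of the multigraded Betti numbers of the Gorenstein ring $\mathbf k[L]$, read through Hochster's formula (see [S, Chapter II]). We may write homology in place of cohomology on the right because $\mathbf k$ is a field.

**(B) Intersections of facets.** *A complex $K\neq\{\emptyset\}$ is homotopy equivalent to the complex $P$ whose simplices are the chains of nonempty intersections of one or more facets of $K$.*

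This is standard [B, §10], and we recall the proof. Send each nonempty face $\sigma$ to the intersection $\bar\sigma$ of the facets containing it. This map preserves inclusion, so it is a simplicial retraction of the barycentric subdivision of $K$ onto $P$. A simplex $\sigma_1\subset\dots\subset\sigma_p$ of the subdivision and its image both lie in the simplex $\bar\sigma_p$ of $K$. Hence the retraction is homotopic to the identity along straight lines.

## 3. The proof

**Lemma.** *Let $s\ge1$, let $K$ be a complex, and let $G$ be a graph on its vertex set. Suppose that every facet of $K$ with at least $s$ vertices is a maximal clique of $G$. If $\tilde H_{s-1}(K)\neq0$, then $G$ has $s$ pairwise disjoint non-edges.*

*Proof.* Keep $G$ fixed, and replace $K$ by the subcomplex generated by its facets with at least $s$ vertices. This does not change $\tilde H_{s-1}$. So $K$ is not a cone, and the intersection of all its facets is empty. By (B), the complex $P$ has a simplex of dimension $s-1$. Thus there is a chain
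$$\emptyset=A_0\subsetneq A_1\subsetneq\dots\subsetneq A_s$$
of intersections of facets.

For each $t=1,\dots,s$, choose a vertex $a_t\in A_t\setminus A_{t-1}$ and a facet $M_t\supseteq A_{t-1}$ that misses $a_t$. Since $M_t$ is a maximal clique, there is $b_t\in M_t$ such that $\{a_t,b_t\}$ is a non-edge.

These non-edges are disjoint. If $t<u$, then $a_t$ lies in the clique $A_u$ with $a_u$, and in the clique $M_u$ with $b_u$. No clique contains a non-edge, so neither $a_t$ nor $b_t$ belongs to $\{a_u,b_u\}$. $\square$

*Proof of Theorem 2.* Put $\ell=d-m$. We claim that
$$\tilde H_r(\operatorname{lk}_{\Delta-W}F)=0\qquad\text{for all }F\in\Delta-W\text{ and all }r<\ell-|F|. \tag{$*$}$$

Fix such $F$ and $r$, and put
$$L=\operatorname{lk}_\Delta F,\qquad K=L[W],\qquad s=d-|F|-1-r\ \ge\ m.$$
Then $L$ is a homology sphere of dimension $d-|F|-1$, and $\operatorname{lk}_{\Delta-W}F=L-W$. By (A), the group in $(*)$ is isomorphic to $\tilde H_{s-1}(K)$.

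Let $G$ be the graph of $\Delta$ restricted to the vertices of $K$. Every facet $M$ of $K$ with $|M|\ge s$ is a maximal clique of $G$. Otherwise some vertex $v\notin M$ of $K$ is adjacent to all of $M$. It is also adjacent to all of $F$, because it lies in $L$. The banner condition then gives $F\cup M\cup\{v\}\in\Delta$, so $M\cup\{v\}\in K$, a contradiction.

By the hypothesis on $W$, the graph $G$ does not have $s$ pairwise disjoint non-edges. The Lemma therefore gives $\tilde H_{s-1}(K)=0$, proving $(*)$.

A facet $F$ of $\Delta-W$ has link $\{\emptyset\}$, so $(*)$ forces $-1\ge\ell-|F|$, that is, $\dim F\ge\ell$. Hence $X=\operatorname{Skel}_\ell(\Delta)-W$ has dimension $\ell$. The link in $X$ of any face $F$ is the $(\ell-|F|)$-skeleton of $\operatorname{lk}_{\Delta-W}F$, and so has the same homology in degrees below $\ell-|F|$. Thus $(*)$ says that $X$ is CM. $\square$

This completes the proofs of Theorems 1 and 2.

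## 4. Sharpness

The same argument shows exactly when the constant $2m$ cannot be improved. Let $O_m$ denote the boundary complex of the $m$-dimensional cross-polytope. Its vertex set is a union of $m$ disjoint pairs, and its faces are the subsets containing none of these pairs.

**Corollary 3.** *Let $\Delta$ be as in Theorem 2. Then $\operatorname{Skel}_{d-m}(\Delta)$ is $(2m+1)$-CM if and only if no induced subcomplex of $\Delta$ is isomorphic to $O_m$.*

*Proof.* If $\Delta[W]\cong O_m$, then $|W|=2m$, and (A) gives $\tilde H_{d-m-1}(\Delta-W)\ne0$. So $\operatorname{Skel}_{d-m}(\Delta)-W$ is not CM of dimension $d-m$.

Conversely, suppose that the skeleton is not $(2m+1)$-CM. Then $(*)$ fails for some $W$ with $|W|\le 2m$. By the proof above, $W$ is a union of $m$ disjoint non-edges, and some subcomplex $K\subseteq\Delta[W]$ has $\tilde H_{s-1}(K)\neq0$ with $s\ge m$. These non-edges define a copy of $O_m$ with $K\subseteq\Delta[W]\subseteq O_m$. A proper subcomplex of the $(m-1)$-sphere $O_m$ has no homology in degrees at least $m-1$. Hence $\Delta[W]=O_m$. $\square$

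**Remark.** In Theorem 1, "homology sphere" cannot be weakened to "2-CM", even for flag complexes. Glue two copies of $O_3$ along a triangle $T$, keeping $T$ as a face. The result is flag. After deleting at most one vertex, it is a union of two 2-spheres or 2-discs that meet in a triangle or an edge, and such a union is CM. So the complex is 2-CM. However, deleting the three vertices of $T$ disconnects it, so its $1$-skeleton is not $4$-CM.

Consequently [GKN, Theorem 4.1(1)], which is stated for all flag 2-CM complexes, does not hold in that generality. Klee and Novik apply it only to homology spheres, where it is true: it is the case $i=1$ of Theorem 1.
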